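\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cm}{\mathsf{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\vol}{vol}

\title[Decoupled sites representations]{Existence and number of decoupled sites representations\\ for two types of ligands}
\author{Claude}
\date{Autonomous unpublished manuscript}

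\begin{document}

\begin{abstract}
A molecule that binds several types of ligands is decoupled if its sites of the same type do not interact. Martini, Schlather, and Ullmann conjectured that every molecule with two types of ligands has the same binding polynomial as a decoupled molecule with complex parameters. We resolve this conjecture for all numbers $m\ge n$ of sites of the two types. It holds for generic molecules, but it has counterexamples whenever $n\geq 2$, and counterexamples with positive parameters exactly when, in addition, $m\geq 3$. We also show that a generic molecule has $(mn(m+n))^{mn/2}e^{O(mn)}$ decoupled representations, and that generic existence fails for three or more types of ligands. The proofs use degenerations of a coefficient map, together with estimates for determinants and volumes.

\vspace{.1in}
\noindent{\bf MSC Codes:} 92C40, 14Q99, 82B20, 52A38, 15B36

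\vspace{.1in}
\noindent{\bf Keywords:} Binding polynomial, decoupled sites representation, bipartite Ising model, initial form
\end{abstract}
\maketitle

\section{Introduction}

Binding polynomials describe the equilibrium uptake of ligands, such as protons, electrons, or oxygen, by a molecule with several binding sites~\cite{WG}. Each site has a binding constant, and each pair of sites has an interaction constant. The binding polynomial is the resulting partition function, with one variable for each type of ligand, and it determines the overall titration curves of the molecule.

A molecule is \emph{decoupled} if sites for the same type of ligand do not interact. A \emph{decoupled representation} of a molecule is a decoupled molecule, possibly with complex parameters, that has the same binding polynomial. For one type of ligand, this notion is due to Onufriev, Case, and Ullmann~\cite{OCU}. In that setting, factoring the binding polynomial gives a representation, which is unique up to relabeling the sites~\cite{MU}.

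For two types of ligands, with $m$ and $n$ sites, a decoupled molecule has $m+n+mn$ parameters, and its binding polynomial has equally many nonconstant terms. Martini, Schlather, and Ullmann conjectured that decoupled representations always exist here too. They proved this for $n=1$~\cite{MSU1} and developed methods of computation for $n=2$ and $n=3$~\cite{MSU2}. Ren, Martini, and Torres then showed that, for $n=2$, a generic binding polynomial has $2(m!)^2$ representations up to relabeling, and they gave computational results for more sites~\cite{RMT}. We know of no general existence or counting theorem for $m,n\geq3$.

We address three questions:
\begin{enumerate}[label=({\bf Q\arabic*})]
\item Does every molecule with two types of ligands have a decoupled representation? Does almost every one?
\item How many decoupled representations does a generic molecule have?
\item What happens for three or more types of ligands?
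\end{enumerate}

Our first main result answers ({\bf Q1}) completely. We call a molecule \emph{positive} if its parameters are positive real numbers, as they are in applications.

\begin{theorem*}[Theorems~\ref{thm:generic} and~\ref{thm:all}]
For all $m,n\geq1$, a generic molecule with $(m,n)$ sites has a decoupled representation. Every positive molecule with $(m,n)$ sites has one if and only if $\min(m,n)=1$ or $m=n=2$.
\end{theorem*}

\noindent
Thus the conjecture is false as a statement about all molecules, and true as a statement about almost all of them.

For ({\bf Q2}), let $N(m,n)$ be the generic number of decoupled representations, up to relabeling. Our second main result determines its order of growth, uniformly in $m$ and $n$.

\begin{theorem*}[Theorem~\ref{thm:count}]
There is an absolute constant $c>0$ such that, for all $m,n\geq 1$,
\[
c\sqrt{mn(m+n)}~\leq~ N(m,n)^{1/(mn)}~\leq~ 7\sqrt{mn(m+n)}~.
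\]
\end{theorem*}

Finally, for ({\bf Q3}), we show that a generic molecule has no decoupled representation, except in the trivial case where each type has one site (Theorem~\ref{thm:three}). Table~\ref{tab:summary} compares these results with the earlier ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
Sites & Exists for all positive molecules? & Generic number & Reference\\
\midrule
one type & yes & $1$ & \cite{OCU,MU}\\
$(m,1)$ & yes & $m!$ & \cite{MSU1}\\
$(2,2)$ & yes & $8$ & Theorem~\ref{thm:all}, \cite{RMT}\\
$(m,2)$, $m\geq3$ & no & $2(m!)^2$ & Theorem~\ref{thm:all}, \cite{RMT}\\
$(m,n)$, $m\geq n\geq3$ & no & $(m\sqrt n)^{mn}e^{O(mn)}$ & Theorems~\ref{thm:all}, \ref{thm:count}\\
three or more types & no & $0$ & Theorem~\ref{thm:three}\\
\bottomrule
\end{tabular}
\medskip
\caption{Existence and number of decoupled representations, up to relabeling. In the last row, some type is assumed to have at least two sites.}
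\label{tab:summary}
\end{table}

Our approach is to rescale the parameters and pass to a limit in which the Jacobian matrix of the coefficient map is block triangular. Such limits are standard in root counting~\cite{Ber,HS} and in dimension computations~\cite{Dra}. In particular, they have been applied to restricted Boltzmann machines~\cite{CMS}, which have the same parameters as decoupled molecules. The main new ingredient is Proposition~\ref{prop:trade}: by giving up a few sites, we may take different limits in different equations. The upper bound on $N(m,n)$ comes from classical convex geometry.

Section~\ref{sec:background} contains definitions and the standard results that we need. Questions ({\bf Q1}), ({\bf Q2}), and ({\bf Q3}) are treated in Sections~\ref{sec:existence}, \ref{sec:number}, and~\ref{sec:three}, respectively. Section~\ref{sec:discussion} describes what remains open.

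\section{Background}\label{sec:background}

We define binding polynomials in Section~\ref{sec:molecules}, using the framework of~\cite{MSU1,RMT}. We then review degrees of polynomial maps (Section~\ref{sec:degrees}) and two results on volumes (Section~\ref{sec:volumes}).

Throughout, $[n]:=\{1,\dots,n\}$, and $e_k$ is the $k$-th elementary symmetric polynomial. For a set $S$ of indices, $\one_S$ is its indicator vector and $\xi^S:=\prod_{i\in S}\xi_i$. ``Generic'' means outside a proper algebraic subset.

\subsection{Molecules and binding polynomials}\label{sec:molecules}

\begin{definition}\label{def:molecule}
Let $X$ and $Y$ be disjoint sets of sizes $m,n\geq1$. A {\bf molecule with $(m,n)$ sites} consists of a constant $g_v\in\C^*$ for each site $v\in X\cup Y$, and a constant $w_{uv}\in\C^*$ for each unordered pair of distinct sites. Its {\bf binding polynomial} is
\[
P(x,y)~=~\sum_{k=0}^m\sum_{l=0}^n a_{kl}\,x^ky^l~:=~\sum_{U\subseteq X\cup Y}\Big(\prod_{v\in U}g_v\prod_{\{u,v\}\subseteq U}w_{uv}\Big)\,x^{|U\cap X|}\,y^{|U\cap Y|}~.
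\]
The molecule is {\bf positive} if all of its constants are positive real numbers. It is {\bf decoupled} if $w_{uv}=1$ whenever $u,v\in X$ or $u,v\in Y$. A {\bf decoupled representation} of a molecule is a decoupled molecule with the same sites and the same binding polynomial.
\end{definition}

\begin{example}\label{ex:running}
Let $X=\{1,2,3\}$ and $Y=\{A,B\}$. Consider the positive molecule with
\[
g_1=g_2=\tfrac12,\quad g_3=2,\qquad w_{12}=w_{23}=2,\quad w_{13}=\tfrac12,\qquad w_{1A}=w_{2B}=2,\quad w_{1B}=w_{2A}=\tfrac12,
\]
and all other constants equal to $1$. The sets $\{1,2\}$, $\{1,3\}$, $\{2,3\}$, and $\{1,2,3\}$ contribute $\frac12$, $\frac12$, $2$, and $1$, respectively. Summing over all sets of sites gives
\begin{equation}\label{eq:running}
P(x,y)~=~(1+x)^3(1+y^2)+\Big(2+\tfrac{13}{2}x+\tfrac{29}{4}x^2+2x^3\Big)y~.
\end{equation}
\end{example}

\begin{notation}
For a decoupled molecule, we index the sites in $X$ by $i\in[m]$ and those in $Y$ by $j\in[n]$. Their binding constants are denoted by $g_i$ and $h_j$, and $w_{ij}$ denotes the interaction of site $i$ of $X$ with site $j$ of $Y$. Thus
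\begin{equation}\label{eq:coefficients}
a_{kl}~=~\sum_{\substack{S\subseteq[m],~|S|=k\\ T\subseteq[n],~|T|=l}} g^S\,h^T\,w^{S\times T}~.
\end{equation}
The {\bf coefficient map} $\cm:(\C^*)^{m+n+mn}\to\C^{m+n+mn}$ sends $(g,h,w)$ to the coefficients other than $a_{00}=1$.
\end{notation}

By~\eqref{eq:coefficients}, the {\bf boundary coefficients} of a decoupled molecule, that is, those with $k\in\{0,m\}$ or $l\in\{0,n\}$, are given by
\begin{equation}\label{eq:boundary}
\begin{aligned}
\sum_k a_{k0}x^k&=\prod_i(1+g_ix),&\qquad \sum_k a_{kn}x^k&=a_{0n}\prod_i(1+g_i'x),\\
\sum_l a_{0l}y^l&=\prod_j(1+h_jy),& \sum_l a_{ml}y^l&=a_{m0}\prod_j(1+h_j'y),
\end{aligned}
\end{equation}
where $g_i':=g_i\prod_j w_{ij}$ and $h_j':=h_j\prod_i w_{ij}$.

\subsection{Degrees of polynomial maps}\label{sec:degrees}

Let $F:(\C^*)^d\to\C^d$ be given by Laurent polynomials in $\xi=(\xi_1,\dots,\xi_d)$. A point is {\bf nonsingular} for $F$ if the Jacobian determinant does not vanish there. We use the following standard facts (see~\cite[Chapter~2]{Sha}).

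If the components of $F$ are algebraically dependent, then no point is nonsingular, and we set $\deg F:=0$. Otherwise, we set $\deg F:=[\C(\xi):\C(F)]$, and a generic fiber consists of exactly $\deg F$ points, all nonsingular. Degrees multiply under composition. By the inverse function theorem, \emph{$\deg F$ is in all cases the largest number of nonsingular points in a fiber of $F$}.

\begin{example}\label{ex:vieta}
The map $(e_1,\dots,e_d)$ has degree $d!$. Its Jacobian determinant is $\pm\prod_{i<j}(\xi_i-\xi_j)$.
\end{example}

\begin{definition}
Let $N(m,n):=\deg(\cm)/(m!\,n!)$.
\end{definition}

By~\eqref{eq:boundary}, at every point of a generic fiber of $\cm$, the $g_i$ are distinct and so are the $h_j$. Relabeling the sites therefore acts freely on this fiber, and $N(m,n)$ is the number of orbits. Exchanging the two types shows that $N(m,n)=N(n,m)$.

\begin{lemma}[Limits]\label{lem:limit}
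Let $F_\tau$ be Laurent polynomial maps $(\C^*)^d\to\C^d$, with exponents in a fixed finite set, whose coefficients converge to those of $F$ as $\tau\to\infty$. Then $\deg F\leq\deg F_\tau$ for all large $\tau$. Moreover, if all coefficients are real and a fiber of $F$ contains $p$ positive nonsingular points, then so does a fiber of $F_\tau$ for all large $\tau$.
\end{lemma}

\begin{proof}
Apply the implicit function theorem, with the coefficients as parameters, at each nonsingular solution of $F=b$. For large $\tau$, we obtain distinct nearby nonsingular solutions of $F_\tau=b$. The real version of the theorem gives the second assertion.
\end{proof}

A {\bf weight} is a vector $\omega\in\R^d$, and the $\omega$-degree of a monomial is the inner product of $\omega$ with its exponent vector. For a nonzero polynomial $p$, the {\bf initial form} $\init_\omega p$ is the sum of the terms of largest $\omega$-degree. If this degree is $\lambda$, and we write $\tau^\omega:=(\tau^{\omega_1},\dots,\tau^{\omega_d})$ for $\tau>0$, then
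\begin{equation}\label{eq:initial}
\tau^{-\lambda}\,p(\tau^\omega\xi)~\longrightarrow~\init_\omega p\,(\xi)\qquad\text{as }\tau\to\infty~.
\end{equation}
Here and below, points of a torus are multiplied coordinatewise.

\subsection{Volumes}\label{sec:volumes}

The next two results are used only for the upper bound on $N(m,n)$.

\begin{proposition}[Kushnirenko's bound, \cite{Ber,Kus}]\label{prop:kus}
If $d$ Laurent polynomials in $d$ variables have all of their exponent vectors in a lattice polytope $K\subseteq\R^d$, then they have at most $d!\vol(K)$ isolated common zeros in $(\C^*)^d$.
\end{proposition}

\begin{proposition}[Urysohn's inequality, {\cite[Chapter~1]{AGM}}]\label{prop:ury}
Let $K\subseteq\R^d$ be compact and convex, let $B^d$ be the Euclidean unit ball, and let $\Gamma$ be a standard Gaussian vector in $\R^d$. Then
\[
\Big(\frac{\vol K}{\vol B^d}\Big)^{1/d}~\leq~\frac{\Ex\max_{v\in K}\langle\Gamma,v\rangle}{\Ex\,\|\Gamma\|_2}~.
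\]
\end{proposition}

\section{Existence of decoupled representations}\label{sec:existence}

In this section, we answer question ({\bf Q1}) by proving the following two theorems.

\begin{theorem}[Generic existence]\label{thm:generic}
Let $m,n\geq1$.
\begin{enumerate}
\item We have $N(m,n)\geq n!\,(m!)^n$.
\item A generic molecule with $(m,n)$ sites has exactly $N(m,n)$ decoupled representations up to relabeling. In particular, the positive molecules without a decoupled representation form a set of measure zero.
\item Some positive molecule with $(m,n)$ sites has at least $(m!)^n$ positive decoupled representations up to relabeling.
\end{enumerate}
\end{theorem}

\begin{theorem}[Existence for all molecules]\label{thm:all}
Let $m,n\geq1$.
\begin{enumerate}
\item Every molecule with $(m,n)$ sites has a decoupled representation if and only if $\min(m,n)=1$.
\item Every positive molecule with $(m,n)$ sites has a decoupled representation if and only if $\min(m,n)=1$ or $m=n=2$.
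\end{enumerate}
\end{theorem}

For $n\leq2$, the bound in Theorem~\ref{thm:generic}(1) equals the counts in~\cite{MSU1,RMT}.

Subsection~\ref{sec:systems} places the coefficient map in a family of maps that is closed under the limits we take, both here and in Section~\ref{sec:number}. The two theorems are then proven in Subsections~\ref{sec:generic} and~\ref{sec:exceptions}.

\subsection{Coefficient maps of systems}\label{sec:systems}

Fix $n$, and let $\T:=(\C^*)^{n+1}$, with coordinates $\xi=(\xi_0,\dots,\xi_n)$. For points $z_1,\dots,z_m\in\T$ and a set $S\subseteq[m]$, write $z_S:=\prod_{i\in S}z_i\in\T$.

\begin{definition}\label{def:system}
A {\bf system} is a tuple $f=(f_0,\dots,f_n)$ in which each $f_l$ is $\xi_0$ times a nonzero polynomial in $\xi_1,\dots,\xi_n$. For $m\geq1$ and $z=(z_0,\dots,z_m)\in\T^{m+1}$, let
\[
b_k(z)~:=\sum_{S\subseteq[m],~|S|=k}f(z_0z_S)~\in~\C^{n+1}\qquad(0\leq k\leq m)~.
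\]
We define
\[
\Psi_{f,m}(z)~:=~\big(z_0,~z_0z_{[m]},~b_1(z),\dots,b_{m-1}(z)\big)\qquad\text{and}\qquad E_m(f)~:=~\deg\Psi_{f,m}~.
\]
The {\bf standard system} $\eps$ is given by $\eps_l(\xi):=\xi_0\,e_l(\xi_1,\dots,\xi_n)$.
\end{definition}

\begin{lemma}[The standard system]\label{lem:standard}
We have $N(m,n)=\dfrac{n!}{m!}\,E_m(\eps)$.
\end{lemma}

\begin{proof}
Write $z_0=(\gamma,h_1,\dots,h_n)$ and $z_i=(g_i,w_{i1},\dots,w_{in})$. For $f=\eps$, equation~\eqref{eq:coefficients} gives $b_k=\gamma\cdot(a_{k0},\dots,a_{kn})$. Since $a_{00}=1$, the map $z\mapsto(b_0,\dots,b_m)$ has the same degree as $\cm$. This map is obtained from $\Psi_{\eps,m}$ by applying $\eps$ to each of the first two entries, and $\deg\eps=n!$ by Example~\ref{ex:vieta}. Hence $\deg\cm=(n!)^2E_m(\eps)$.
\end{proof}

\begin{lemma}[Initial systems]\label{lem:initial}
For every system $f$ and weight $\omega$, we have $E_m(f)\geq E_m(\init_\omega f_0,\dots,\init_\omega f_n)$.
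\end{lemma}

\begin{proof}
Multiplying each $f_l$ by a nonzero constant rescales the components of $\Psi_{f,m}$. Replacing $f(\xi)$ by $f(\zeta\xi)$, where $\zeta\in\T$, amounts to substituting $\zeta z_0$ for $z_0$ and rescaling components. Neither operation changes $E_m(f)$. Now apply~\eqref{eq:initial} and Lemma~\ref{lem:limit}.
\end{proof}

When each $f_l$ is a monomial, the degree can be computed exactly.

\begin{lemma}[Monomial systems]\label{lem:monomial}
Let $T_0=\varnothing$ and $T_1,\dots,T_n\subseteq[n]$, and assume that $\Delta:=|\det(\one_{T_1},\dots,\one_{T_n})|$ is nonzero. The system $f_l=\xi_0\xi^{T_l}$ satisfies
\[
E_m(f)~=~(m!)^{n+1}\Delta^{m-1}~.
\]
\end{lemma}

\begin{proof}
The map $f:\T\to\T$ is a surjective homomorphism whose kernel has order $\Delta$. Put $u_{il}:=f_l(z_i)$. The $l$-th entry of $b_k(z)$ is
\begin{equation}\label{eq:monomial}
f_l(z_0)\,e_k(u_{1l},\dots,u_{ml})~.
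\end{equation}
A generic value of $\Psi_{f,m}$ prescribes $z_0$, the product $z_{[m]}$, and generic values of $e_k(u_{1l},\dots,u_{ml})$ for all $k\in[m]$ and all $l$; the value for $k=m$ is $f_l(z_{[m]})$. So there are $(m!)^{n+1}$ possible arrays $(u_{il})$. Each array allows $\Delta^{m-1}$ choices of $z_1,\dots,z_{m-1}$. The product $z_{[m]}$ then determines $z_m$, and the equations $f_l(z_m)=u_{ml}$ hold automatically.
\end{proof}

\subsection{Generic molecules}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
{\bf Part (1).} Consider the {\bf decreasing weight} $\omega=(0,n,n-1,\dots,1)$. Its initial forms are $f_l:=\init_\omega\eps_l=\xi_0\xi^{[l]}$, and the sets $[1],\dots,[n]$ have $\Delta=1$. By Lemmas~\ref{lem:initial} and~\ref{lem:monomial}, we have $E_m(\eps)\geq(m!)^{n+1}$. The bound follows from Lemma~\ref{lem:standard}.

{\bf Part (2).} By part~(1), the components of $\cm$ are algebraically independent. Choose a nonzero polynomial $R$ in the coefficients $a_{kl}$ such that every fiber of $\cm$ over $\{R\neq0\}$ consists of $N(m,n)$ relabeling classes. Evaluating $R$ at the coefficients of an arbitrary molecule gives a polynomial in the constants of that molecule. This polynomial is nonzero, because its restriction to decoupled molecules is $R\circ\cm$. Its zero set is therefore a proper algebraic subset, which meets the positive orthant in a set of measure zero.

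{\bf Part (3).} The monomial map $f$ from part~(1) is an automorphism of $\T$, and also of the positive part of $\T$. Choose a positive point $z$ such that, for each $l$, the numbers $u_{1l},\dots,u_{ml}$ are distinct. Permuting these numbers, independently for each $l$, gives $(m!)^{n+1}$ positive points in one fiber of $\Psi_{f,m}$.

These points are nonsingular. Indeed, use the coordinates $z_0$ and $u_{il}$, and apply $f$ to the second entry of $\Psi_{f,m}$. By~\eqref{eq:monomial}, the Jacobian matrix is then block triangular, with one identity block and, for each $l$, a nonzero multiple of the matrix in Example~\ref{ex:vieta}.

Now apply Lemma~\ref{lem:limit} to the family in the proof of Lemma~\ref{lem:initial}. For large $\tau$, we obtain $(m!)^{n+1}$ positive points in one fiber of $\Psi_{\eps,m}$, all with first entry $\tau^\omega z_0$. They define distinct positive decoupled molecules with the same binding polynomial and the same vector $h$. The entries of $h$ are distinct for large $\tau$, so each relabeling class contains at most $m!$ of these molecules.
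\end{proof}

\subsection{Molecules without a decoupled representation}\label{sec:exceptions}

Special boundary coefficients can force a relation among the remaining coefficients of a decoupled molecule, as the next example shows.

\begin{example}[Example~\ref{ex:running}, continued]\label{ex:obstruction}
Suppose that the polynomial~\eqref{eq:running} comes from a decoupled molecule. Its four boundary polynomials~\eqref{eq:boundary} are powers of $1+x$ or $1+y$. Hence $g_i=h_j=1$, and all row and column products of the $3\times2$ matrix $w$ equal~$1$. It follows that
\[
a_{21}~=~\sum_{i,j}w_{ij}^{-1}~=~\sum_{i,j}w_{ij}~=~a_{11}~.
\]
But $a_{21}=\frac{29}{4}$ and $a_{11}=\frac{13}{2}$. So this positive molecule has no decoupled representation.
\end{example}

The general form of this relation is the spin-flip symmetry of an Ising model. For $n=2$, the molecules in the next lemma are among the ``normalized'' molecules that Ren, Martini, and Torres use for counting~\cite[Section~4]{RMT}.

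\begin{lemma}[Forced symmetry]\label{lem:symmetry}
If a decoupled molecule satisfies $a_{k0}=a_{kn}=\binom mk$ and $a_{0l}=a_{ml}=\binom nl$ for all $k$ and $l$, then $P(x,y)=x^my^nP(1/x,1/y)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:boundary}, we have $g_i=g_i'=h_j=h_j'=1$, so every row product and column product of $w$ is $1$. For $S\subseteq[m]$ and $T\subseteq[n]$, with complements $S^c$ and $T^c$, it follows that
\[
w^{S\times T}~=~\big(w^{S\times T^c}\big)^{-1}~=~w^{S^c\times T^c}~.
\]
Equation~\eqref{eq:coefficients} now gives $a_{kl}=a_{m-k,n-l}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may assume that $m\geq n$. The coefficients $a_{m0}$, $a_{0n}$, and $a_{mn}$ of any molecule are monomials in its constants, and so are nonzero. Its boundary polynomials can therefore be factored as in~\eqref{eq:boundary}, for some nonzero complex numbers $g_i,g_i',h_j,h_j'$. There are four cases.

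{\bf Case 1:} $n=1$. All coefficients are determined by the first line of~\eqref{eq:boundary} and by $a_{01}=h_1$. Setting $w_{i1}:=g_i'/g_i$ gives a decoupled representation, as in~\cite{MSU1}.

{\bf Case 2:} $m\geq3$ and $n\geq2$. To the molecule in Example~\ref{ex:running}, add $m-3$ sites of the first type and $n-2$ sites of the second, with all new constants equal to $1$. The result is a positive molecule. Its binding polynomial is the product of~\eqref{eq:running} and $(1+x)^{m-3}(1+y)^{n-2}$, so its boundary coefficients are those in Lemma~\ref{lem:symmetry}. The second factor has the symmetry in that lemma for its own bidegree, and the first does not. Hence the product does not have this symmetry, and there is no decoupled representation.

{\bf Case 3:} $m=n=2$, with arbitrary constants. Let $X=\{1,2\}$ and $Y=\{A,B\}$. Take $g_1=\frac32$, $g_2=\frac12$, $w_{12}=\frac43$, and $w_{2A}=w_{2B}=-1$, with all other constants equal to $1$. Then
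\[
P~=~(1+x)^2(1+y^2)+(2+2x-2x^2)\,y~.
\]
By~\eqref{eq:boundary}, a decoupled representation would have $g_i=h_j=1$, both row products of $w$ equal to $1$, and both column products equal to $-1$. Thus $(w_{11},w_{12},w_{21},w_{22})=(t,t^{-1},-t^{-1},-t)$ for some $t$. This gives $a_{11}=0$, whereas $P$ has $a_{11}=2$.

{\bf Case 4:} $m=n=2$, and the molecule is positive. We seek a matrix $w$ with row products $g_i'/g_i$ and column products $h_j'/h_j$. Such a matrix exists, because
\[
\frac{g_1'g_2'}{g_1g_2}~=~\frac{a_{22}}{a_{20}a_{02}}~=~\frac{h_1'h_2'}{h_1h_2}~.
\]
Fix one. It yields the correct boundary coefficients, and it continues to do so if we multiply its diagonal entries by $t\in\C^*$ and divide its other entries by $t$. With $u_{ij}:=g_ih_jw_{ij}$, it remains to solve
\[
(u_{11}+u_{22})\,t+(u_{12}+u_{21})\,t^{-1}~=~a_{11}~.
\]
Since $a_{11}\neq0$, there is a solution unless $u_{22}=-u_{11}$ and $u_{21}=-u_{12}$.

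Suppose that both equalities hold. We have $u_{i1}u_{i2}=a_{02}\,g_ig_i'$ and $u_{1j}u_{2j}=a_{20}\,h_jh_j'$, and so
\begin{equation}\label{eq:22}
g_1g_1'=g_2g_2',\qquad h_1h_1'=h_2h_2',\qquad a_{02}\,g_1g_1'=-a_{20}\,h_1h_1'~.
\end{equation}
Thus $(g_1g_1')^2=g_1g_2g_1'g_2'>0$, so $g_1g_1'$ is real. The boundary polynomials are quadratics with positive coefficients, so $g_1$ and $g_1'$ have positive real parts. Their product cannot be a negative real number, and hence $g_1g_1'>0$. Likewise, $h_1h_1'>0$. This contradicts the last equality in~\eqref{eq:22}, so a decoupled representation exists.
\end{proof}

\section{The number of decoupled representations}\label{sec:number}

For $m\geq n$, Theorem~\ref{thm:generic} gives $N(m,n)^{1/(mn)}\geq m/e$. We now show that the true order is $m\sqrt n$.

\begin{theorem}[Number of representations]\label{thm:count}
There is an absolute constant $c>0$ such that, for all $m,n\geq1$,
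\[
c\sqrt{mn(m+n)}~\leq~N(m,n)^{1/(mn)}~\leq~7\sqrt{mn(m+n)}~.
\]
\end{theorem}

By Lemma~\ref{lem:monomial}, the missing factor $\sqrt n$ would come from a monomial system whose determinant $\Delta$ is about $n^{n/2}$. Lemma~\ref{lem:initial} alone cannot produce one. If a single weight makes every $\init_\omega\eps_l$ a monomial, then the resulting sets are nested, and $\Delta=1$. Subsection~\ref{sec:trade} shows how to use different weights for different $l$, and Subsection~\ref{sec:determinant} uses this freedom to reach a large determinant. We prove the theorem in Subsection~\ref{sec:count-proof}.

\subsection{Trading sites for weights}\label{sec:trade}

The idea is to rescale a site so that, in the limit, it is filled before the other sites for some values of $l$, and after them for the remaining values.

\begin{example}\label{ex:trade}
Consider $\Psi_{\eps,3}$, with arguments $z_0,v,z_1,z_2$, and let $\theta$ be a non-integer. Multiply the zeroth coordinate of $v$ by $\tau^{-\theta}$ and its other coordinates by $\tau$. In the $l$-th entry of $b_k$, every term that involves $v$ is multiplied by $\tau^{l-\theta}$. Put $\eta_0:=z_0$ and $\eta_1:=z_0v$. As $\tau\to\infty$, the leading parts of the $l$-th entries of $b_1$ and $b_2$ are
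\[
\begin{array}{lll}
\eps_l(\eta_0z_1)+\eps_l(\eta_0z_2),&\quad \eps_l(\eta_0z_1z_2)&\qquad\text{if }l<\theta,\\[3pt]
\eps_l(\eta_1),&\quad \eps_l(\eta_1z_1)+\eps_l(\eta_1z_2)&\qquad\text{if }l>\theta.
\end{array}
\]
Once $\eta_0$, $\eta_1$, and $z_1z_2$ are fixed, the equations for $z_1$ use $\eta_0$ when $l<\theta$ and $\eta_1$ when $l>\theta$. These two points can be rescaled by unrelated weights.
\end{example}

\begin{proposition}[Trading sites for weights]\label{prop:trade}
Let $f$ be a system whose components are algebraically independent. Assume that, for some weight $\omega$, each $f_l$ is homogeneous, of $\omega$-degree $\lambda_l$. Let $\theta_1<\dots<\theta_s$ be real numbers different from all $\lambda_l$, and set
\[
\kappa(l)~:=~\big|\{p\in[s]~:~\theta_p<\lambda_l\}\big|~.
\]
Given arbitrary weights $\omega^{(0)},\dots,\omega^{(s)}$, define $f_l':=\init_{\omega^{(\kappa(l))}}f_l$. Then, for all $m\geq1$,
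\[
E_{m+s}(f)~\geq~E_m(f')~.
\]
\end{proposition}

\begin{proof}
Denote the arguments of $\Psi_{f,m+s}$ by $z_0,v_1,\dots,v_s,z_1,\dots,z_m$. Let
\[
\eta_p:=z_0v_1\cdots v_p\quad(0\leq p\leq s)\qquad\text{and}\qquad\pi:=z_1\cdots z_m~.
\]
Then $\eta=(\eta_0,\dots,\eta_s)$, $\pi$, and $z_1,\dots,z_{m-1}$ form coordinates on $\T^{m+s+1}$.

{\bf Step 1: The limit map.}
Replace each $v_p$ by $\tau^{\omega-\theta_p\one_{\{0\}}}v_p$. Since $f_l$ has degree one in $\xi_0$, this multiplies every term of the $l$-th entry of $b_k$ that involves $v_p$ by $\tau^{\lambda_l-\theta_p}$.

Fix $l$, and write $\kappa=\kappa(l)$. The exponents $\lambda_l-\theta_p$ decrease strictly with $p$. They are positive for $p\leq\kappa$ and negative for $p>\kappa$, while each of $z_1,\dots,z_m$ has exponent zero. For $1\leq k\leq m+s-1$, the coefficient of the highest power of $\tau$ in the $l$-th entry of $b_k$ is therefore
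\begin{equation}\label{eq:leading}
\begin{cases}
f_l(\eta_k)&\text{if }k\leq\kappa,\\[2pt]
\displaystyle\sum_{S\subseteq[m],~|S|=k-\kappa}f_l(\eta_\kappa z_S)&\text{if }\kappa<k<\kappa+m,\\[2pt]
f_l(\eta_{k-m}\pi)&\text{if }k\geq\kappa+m.
\end{cases}
\end{equation}
Divide each component of the rescaled map by its highest power of $\tau$, and let $\tau\to\infty$. The limit $\Psi_\infty$ has components $\eta_0$, $\eta_s\pi$, and~\eqref{eq:leading}. By Lemma~\ref{lem:limit},
\begin{equation}\label{eq:step1}
E_{m+s}(f)~\geq~\deg\Psi_\infty~.
\end{equation}

We write $\Psi_\infty=(\Phi,\Theta)$, where $\Theta$ collects the components in the middle line of~\eqref{eq:leading}. The map $\Phi$ depends only on $(\eta,\pi)\in\T^{s+2}$. Its $(n+1)(s+2)$ components are
\[
\eta_0,\qquad\eta_s\pi,\qquad f_l(\eta_p)~\text{ for }1\leq p\leq\kappa(l),\qquad f_l(\eta_p\pi)~\text{ for }\kappa(l)\leq p\leq s-1~.
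\]
Hence the Jacobian matrix of $\Psi_\infty$ is block triangular, with square diagonal blocks:
\begin{equation}\label{eq:block}
\begin{pmatrix}
\partial\Phi/\partial(\eta,\pi)&0\\
*&\partial\Theta/\partial(z_1,\dots,z_{m-1})
\end{pmatrix}.
\end{equation}

{\bf Step 2: The first block is generically invertible.}
By algebraic independence, $f$ has a nonsingular point $\xi^*\in\T$. In logarithmic coordinates, the differentials $L_0,\dots,L_n$ of $f_0,\dots,f_n$ at $\xi^*$ form a basis of the linear forms on $\C^{n+1}$.

Consider $\Phi$ at the point $\eta_0=\dots=\eta_s=\xi^*$ and $\pi=(1,\dots,1)$. Let $(\dot\eta_0,\dots,\dot\eta_s,\dot\pi)$ lie in the kernel of its differential, again in logarithmic coordinates. Then $\dot\eta_0=0$ and $\dot\eta_s+\dot\pi=0$. Together with the other components, these equalities give, for every $l$,
\[
L_l(\dot\eta_p)=0\quad(0\leq p\leq\kappa(l))\qquad\text{and}\qquad L_l(\dot\eta_p+\dot\pi)=0\quad(\kappa(l)\leq p\leq s)~.
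\]
Taking $p=\kappa(l)$ shows that $L_l(\dot\pi)=0$, and then $L_l(\dot\eta_p)=0$ for all $p$. This holds for every $l$, so the kernel is zero.

{\bf Step 3: Counting with the second block.}
For $\zeta=(\zeta_0,\dots,\zeta_s)\in\T^{s+1}$, define a system by $f^\zeta_l(\xi):=f_l(\zeta_{\kappa(l)}\xi)$. We claim that
\begin{equation}\label{eq:step3}
\deg\Psi_\infty~\geq~E_m(f^\zeta)\qquad\text{for every }\zeta~.
\end{equation}
We may assume that $E:=E_m(f^\zeta)>0$. Choose $E$ nonsingular points in one fiber of $\Psi_{f^\zeta,m}$. They have a common first entry $z_0^*$ and a common product $z_{[m]}=\pi^*$. At $\eta_p=\zeta_pz_0^*$ and $\pi=\pi^*$, the map $\Theta$ equals $(b_1,\dots,b_{m-1})$ for the system $f^\zeta$. So, for this choice of $(\eta,\pi)$, an equation $\Theta=b^*$ has $E$ solutions $(z_1,\dots,z_{m-1})$ at which the second diagonal block of~\eqref{eq:block} is invertible.

By the implicit function theorem, this remains true for all nearby $(\eta,\pi)$. By Step~2, we can choose such a point at which the first block is invertible too. We obtain $E$ nonsingular points in one fiber of $\Psi_\infty$, which proves~\eqref{eq:step3}.

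Finally, take $\zeta_p=\tau^{\omega^{(p)}}$. By~\eqref{eq:initial}, suitable constant multiples of the $f_l^\zeta$ converge to $f'_l$. Lemma~\ref{lem:limit} and~\eqref{eq:step3} give $\deg\Psi_\infty\geq E_m(f')$, and~\eqref{eq:step1} completes the proof.
\end{proof}

\subsection{A monomial system with large determinant}\label{sec:determinant}

With $s=n$, Proposition~\ref{prop:trade} lets us choose an arbitrary monomial from each $\eps_l$. That uses too many sites when $m$ is comparable to $n$. We instead apply the proposition twice, once for each digit of $l$ in a base $q$ close to $\sqrt n$, and use only $O(\sqrt n)$ sites.

We need two matrices with prescribed row sums. They come from the second-moment argument for determinants that goes back to Szekeres and Tur\'an~\cite{ST}. For an even integer $q\geq4$, define the even integers
\[
\alpha_i~:=~2\,\big\lceil\min(i,\,q+1-i)/2\big\rceil\qquad(i\in[q])~.
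\]

\begin{lemma}[Large determinants]\label{lem:matrices}
There are $q\times q$ matrices $A$ and $H$ with entries in $\{0,1\}$ such that:
\begin{enumerate}
\item the row sums of $A$ are $\alpha_1,\dots,\alpha_q$,
\item the row sums of $H$ are $q/2,\dots,q/2,q$, and
\item both $|\det A|$ and $|\det H|$ are at least $(q/120)^{q/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given row sums $\beta_1,\dots,\beta_q$, let $M$ have independent rows, with row $i$ uniform among the $0/1$ vectors with $\beta_i$ ones. Express the rows in an orthonormal basis whose first vector is $\one_{[q]}/\sqrt q$. The first coordinate of row $i$ is $\beta_i/\sqrt q$. By permutation symmetry, the other coordinates have mean zero, are uncorrelated, and have the common variance
\[
\sigma_i^2~=~\frac{\beta_i(q-\beta_i)}{q(q-1)}~.
\]
Thus the product of two different coordinates of one row has expectation zero. It follows that distinct terms in the permutation expansion of the determinant are orthogonal. Keeping only the terms that use the first coordinate of row $q$, we obtain
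\[
\Ex\big[(\det M)^2\big]~\geq~(q-1)!\;\frac{\beta_q^2}{q}\,\prod_{i=1}^{q-1}\sigma_i^2~.
\]

For the row sums in~(2), the right-hand side is at least $q!\,4^{-q}\geq(q/(4e))^q$. For those in~(1), we have $\alpha_i\leq q/2+1\leq3q/4$, so $\sigma_i^2\geq\alpha_i/(4q)$. Also, $\prod_i\alpha_i\geq((q/2)!)^2\geq q!/2^q$. The right-hand side is then at least
\[
(q-1)!\,\prod_{i=1}^q\frac{\alpha_i}{4q}~\geq~\frac{(q!)^2}{q\,(8q)^q}~\geq~\Big(\frac{q}{16e^2}\Big)^q~.
\]
Since $16e^2<120$, some outcome in each case satisfies~(3).
\end{proof}

\begin{proposition}\label{prop:lower}
Let $q\geq4$ be even, let $n\geq q^2+3q$, and put $s:=3q-2$. There is an integer $\Delta\geq(q/120)^{q^2-q/2}$ such that, for all $m>s$,
\[
E_m(\eps)~\geq~\big((m-s)!\big)^{n+1}\Delta^{m-s-1}~.
\]
\end{proposition}

\begin{proof}
Let $A$ and $H$ be as in Lemma~\ref{lem:matrices}, and let $A_i,H_j\subseteq[q]$ be the supports of their rows. Partition $[n]$ into blocks and a remainder:
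\[
G_a:=\{aq+1,\dots,aq+q\}\quad(0\leq a\leq q),\qquad D:=\{q^2+q+1,\dots,n\}~.
\]
Since $|D|\geq2q$, we can choose distinct elements $\rho_2,\dots,\rho_q\in D$ and a set $D_0\subseteq D$ of $q-1$ other elements.

For $i\in[q]$, we define disjoint sets $W_i$ and $O_i$. Let
\[
W_i~:=~G_0\cup\bigcup_{a\in A_i}G_a~.
\]
Let $O_1:=\varnothing$. For $i\geq2$, let $O_i$ be the union of $D_0\cup\{\rho_i\}$ with $i-1-\alpha_i/2$ of the blocks $G_a$ for which $a\in[q]\smallsetminus A_i$. This choice is possible: the inequalities $\alpha_i/2\leq i-1$ and $\alpha_i/2\leq q+1-i$ give $0\leq i-1-\alpha_i/2\leq q-\alpha_i$. As $\alpha_1=2$, we have
\begin{equation}\label{eq:size}
|O_i|~=~iq-\alpha_iq/2\qquad\text{for all }i\in[q]~.
\end{equation}

Call $l\in\{0,\dots,n\}$ {\bf special} if $l=iq+j$ with $i\in[q]$ and $j\in[q-1]$, and {\bf plain} otherwise. We will use the following observation twice:
\begin{equation}\label{eq:plain}
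\parbox{0.82\textwidth}{As $l<l'$ run over consecutive plain indices, the differences $[l']\smallsetminus[l]$ are the blocks $G_1,\dots,G_q$ and the one-element subsets of $G_0\cup D$.}
\end{equation}

{\bf Step 1: Weights that depend on $i$.}
Apply Proposition~\ref{prop:trade} to $\eps$, with $\omega=(0,1,\dots,1)$, so that $\lambda_l=l$. Use the $2q$ thresholds $iq+\frac12$ and $iq+q-\frac12$, for $i\in[q]$. Then $\kappa(l)$ is even for plain $l$, and $\kappa(iq+j)=2i-1$ for special $l=iq+j$.

For even $p$, let $\omega^{(p)}$ be the decreasing weight. Let $\omega^{(2i-1)}:=2\cdot\one_{O_i}+\one_{W_i}$. By~\eqref{eq:size}, the resulting system is
\[
f'_l~=~\begin{cases}
\xi_0\,\xi^{[l]}&\text{if $l$ is plain},\\
\xi_0\,\xi^{O_i}\,e_{\alpha_iq/2+j}\big(\xi_r:r\in W_i\big)&\text{if $l=iq+j$ is special},
\end{cases}
\]
and $E_m(\eps)\geq E_{m-2q}(f')$.

{\bf Claim:} The components of $f'$ are algebraically independent.

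To prove the claim, write
\[
Q_a(y)~:=~\prod_{r\in G_a}(1+\xi_ry)~=~1+\sum_{k=1}^q p_{ak}\,y^k\qquad(0\leq a\leq q)~.
\]
By Example~\ref{ex:vieta}, the $p_{ak}$, together with $\xi_0$ and the $\xi_r$ for $r\in D$, are $n+1$ algebraically independent polynomials. By~\eqref{eq:plain}, the field $\C(f')$ contains $\xi_0$, all $\xi_r$ with $r\in G_0\cup D$, and all products $\xi^{G_a}=p_{aq}$. It therefore contains every $p_{0k}$ and every $\xi^{O_i}$, and so it also contains
\[
R_{ij}~:=~\text{the coefficient of $y^{\alpha_iq/2+j}$ in }~Q_0\prod_{a\in A_i}Q_a\qquad(i\in[q],~j\in[q-1])~.
\]
It suffices to show that the $R_{ij}$ have nonzero Jacobian determinant with respect to the remaining variables $p_{ak}$, where $a\in[q]$ and $k\in[q-1]$. Evaluate at $Q_0=\dots=Q_q=1+y^q$. There, $\partial R_{ij}/\partial p_{ak}$ is $A_{ia}$ times the coefficient of $y^{\alpha_iq/2+j}$ in $y^k(1+y^q)^{\alpha_i}$. Since $\alpha_i$ is even, we obtain
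\[
\frac{\partial R_{ij}}{\partial p_{ak}}~=~\binom{\alpha_i}{\alpha_i/2}\,A_{ia}\,\delta_{jk}~.
\]
Up to nonzero row factors, this is the invertible matrix $A\otimes I_{q-1}$. The claim follows.

{\bf Step 2: Weights that depend on $j$.}
Define a new weight $\omega$ by $\omega_0=0$, by $\omega_{\rho_i}=1-(i-1)q$ for $2\leq i\leq q$, and by $\omega_r=1$ for all other $r$. No set $W_i$ contains any of $\rho_2,\dots,\rho_q$, and for $i\geq2$ the set $O_i$ contains exactly one of them, namely $\rho_i$. Hence, for every special index, $f'_{iq+j}$ is homogeneous of $\omega$-degree $q+j$. For plain $l$, the polynomial $f'_l$ is a monomial, and so it is homogeneous too.

By the claim, we may apply Proposition~\ref{prop:trade} to $f'$. Use the $q-2$ thresholds $q+j+\frac12$, for $j\in[q-2]$, so that now $\kappa(iq+j)=j-1$. For $j\in[q-1]$, choose the weight $\omega^{(j-1)}:=\one_{B_j}$, where
\[
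B_j~:=~[j]\,\cup\,\bigcup_{a=1}^q\,(aq+H_j)~.
\]
The set $B_j\cap W_i$ has exactly $\alpha_iq/2+j$ elements. Therefore every initial form is a monomial $f''_l=\xi_0\xi^{T_l}$. Here $T_l=[l]$ for plain $l$, and
\[
T_{iq+j}~=~O_i\,\cup\,[j]\,\cup\bigcup_{a\in A_i}(aq+H_j)
\]
for special indices. Combining the two steps gives $E_m(\eps)\geq E_{m-s}(f'')$.

{\bf Step 3: The determinant.}
Consider the matrix with rows $\one_{T_1},\dots,\one_{T_n}$. By~\eqref{eq:plain}, taking successive differences turns the plain rows into the vectors $\one_{G_1},\dots,\one_{G_q}$ and the unit vectors indexed by $G_0\cup D$. Using these rows, subtract $\one_{O_i}+\one_{[j]}$ from the special row $iq+j$. Then delete the unit rows and their columns. These operations preserve the absolute value of the determinant.

Index the remaining columns $aq+k$ by pairs $(a,k)\in[q]\times[q]$. The remaining rows are $\one_{A_i}\otimes\one_{H_j}$, for $j<q$, and $\one_{\{i\}}\otimes\one_{H_q}$, where $i\in[q]$. In a suitable order, they form the matrix
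\[
\big(A\otimes\operatorname{diag}(1,\dots,1,0)+I_q\otimes\operatorname{diag}(0,\dots,0,1)\big)\,(I_q\otimes H)~.
\]
Thus $\Delta=|\det A|^{q-1}|\det H|^q\geq(q/120)^{q^2-q/2}$. The proposition now follows from Lemma~\ref{lem:monomial}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}\label{sec:count-proof}

The upper bound uses the fact that a polytope with few vertices has small volume, a principle found in~\cite{BF,CP}. We include the short Gaussian argument for the version that we need.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
{\bf Upper bound.}
Let $d:=mn$. Fix a generic binding polynomial, and fix an ordering of the numbers $g_i$ and of the numbers $h_j$ in~\eqref{eq:boundary}. The $d$ equations~\eqref{eq:coefficients} with $k,l\geq1$ then have exactly $N(m,n)$ solutions $w\in(\C^*)^d$. Their exponent vectors, including zero, lie in
\[
K~:=~\operatorname{conv}\{\one_{S\times T}~:~S\subseteq[m],~T\subseteq[n]\}~\subseteq~\R^d~.
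\]
This polytope has at most $2^{m+n}$ vertices, each of norm at most $\sqrt d$. For $t>0$, Jensen's inequality gives
\[
\exp\Big(t\,\Ex\max_{v\in K}\langle\Gamma,v\rangle\Big)~\leq~2^{m+n}e^{t^2d/2}~.
\]
Optimizing over $t$ yields $\Ex\max_{v\in K}\langle\Gamma,v\rangle\leq\sqrt{2d(m+n)\log2}$. We also have $\Ex\|\Gamma\|_2\geq\Ex\|\Gamma\|_1/\sqrt d=\sqrt{2d/\pi}$ and $(\vol B^d)^{1/d}\leq\sqrt{2\pi e/d}$. By Propositions~\ref{prop:kus} and~\ref{prop:ury},
\[
N(m,n)^{1/d}~\leq~d\,(\vol K)^{1/d}~\leq~\sqrt{2\pi^2e\log2}\,\sqrt{d(m+n)}~\leq~7\sqrt{d(m+n)}~.
\]

{\bf Lower bound.}
By symmetry, assume that $m\geq n$. Then $\sqrt{mn(m+n)}\leq\sqrt2\,m\sqrt n$, so it suffices to prove that
\begin{equation}\label{eq:goal}
\log N(m,n)~\geq~mn\log m+\tfrac12\,mn\log n-O(mn)~,
\end{equation}
with an absolute implied constant. For $n$ below any fixed bound, this follows from Theorem~\ref{thm:generic}(1).

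Assume that $n$ is large, and let $q$ be the largest even integer with $q^2+3q\leq n$. Then $q=\sqrt n+O(1)$. The numbers $s$ and $\Delta$ in Proposition~\ref{prop:lower} satisfy
\[
s<m,\qquad s\log m=O(\sqrt m\log m)=O(m),\qquad\log\Delta\geq\tfrac12\,n\log n-O(n)~.
\]
In particular, $\log((m-s)!)\geq\log(m!)-O(m)$. Lemma~\ref{lem:standard} and Proposition~\ref{prop:lower} now give
\begin{align*}
\log N(m,n)~&\geq~(n+1)\log\big((m-s)!\big)-\log(m!)+(m-s-1)\log\Delta\\
&\geq~n\log(m!)+\tfrac12\,(m-s-1)\,n\log n-O(mn)~.
\end{align*}
Since $\log(m!)\geq m\log m-m$ and $(s+1)\log n=O(m)$, this proves~\eqref{eq:goal}.
\end{proof}

\section{Three or more types of ligands}\label{sec:three}

We turn to question ({\bf Q3}). Definition~\ref{def:molecule} extends directly to $r$ types of ligands, with $n_1,\dots,n_r\geq1$ sites. Interactions are still pairwise, the binding polynomial has one variable for each type, and a molecule is decoupled if $w_{uv}=1$ for all sites $u$ and $v$ of the same type. When every $n_t$ equals $1$, every molecule is already decoupled. For $r\geq3$, this is the only case of generic existence.

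\begin{theorem}[Three or more types]\label{thm:three}
If $r\geq3$ and some $n_t\geq2$, then a generic molecule with $(n_1,\dots,n_r)$ sites has no decoupled representation.
\end{theorem}

\begin{proof}
Assume that $n_1\geq2$. A decoupled molecule has $\delta:=\sum_t n_t+\sum_{t<t'}n_tn_{t'}$ parameters, so any $\delta+1$ coefficients of its binding polynomial satisfy a nonzero polynomial relation. It suffices to find $\delta+1$ coefficients that are algebraically independent as functions of an arbitrary molecule.

We take the $\delta$ coefficients of the monomials that involve exactly one or two of the variables $x_1,\dots,x_r$, together with the coefficient of $x_1x_2x_3$. We will choose a weight for which their initial forms are monomials with linearly independent exponent vectors. By~\eqref{eq:initial}, some maximal minor of their Jacobian matrix is then nonzero, as required (cf.~\cite{Dra}).

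Number the sites of each type. Let $u$ and $u'$ be the first and second sites of type~$1$, and let $v$ and $v'$ be the first sites of types~$2$ and~$3$. Give weight $-3i$ to the binding constant of the $i$-th site of each type. Give weight $2$ to $w_{u'v}$ and $w_{u'v'}$, and weight $0$ to all other interaction constants.

Consider one of the first $\delta$ coefficients. Among the sets $U$ that contribute to it, one consists of an initial segment of each type. Every other set loses at least $3$ in the weights of its binding constants. It gains at most $2$ from interactions, because at most two types occur. So the initial form is the monomial of the initial segments. These $\delta$ monomials have independent exponent vectors. Indeed, after we set the interactions within each type to $1$, their successive quotients recover all binding constants and all interactions between types.

In the coefficient of $x_1x_2x_3$, the set $\{u',v,v'\}$ has weight $-8$, the set $\{u,v,v'\}$ has weight $-9$, and every other set has weight at most $-10$. Its initial form is thus the monomial of $\{u',v,v'\}$. This monomial contains $g_{u'}$ but not $w_{uu'}$, whereas these two variables have equal exponents in each of the first $\delta$ monomials. Hence all $\delta+1$ exponent vectors are independent.
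\end{proof}

\section{Discussion}\label{sec:discussion}

We have determined when the decoupled sites representation extends beyond one type of ligand. For two types, it exists generically, and it exists for all positive molecules only in the cases listed in Theorem~\ref{thm:all}. For more types, it generically does not exist, apart from the trivial case.

These results bear on both computation and interpretation. By Theorem~\ref{thm:generic}, the polynomial~\eqref{eq:running} is a limit of binding polynomials of decoupled molecules. It is not itself such a polynomial, so the parameters of any approximating sequence must leave every compact subset of the torus. Also, Theorem~\ref{thm:generic}(3) shows that requiring positive parameters does not, in general, single out one representation.

Our answer to ({\bf Q2}) is not an exact formula: Theorem~\ref{thm:count} determines $N(m,n)$ only up to a factor $e^{O(mn)}$. We do not know a closed formula even for $N(m,3)$, nor whether $N(n,n)^{1/n^2}/n^{3/2}$ converges. The largest possible number of positive representations also remains open in general. The extra solutions counted by $\Delta$ in Lemma~\ref{lem:monomial} differ by roots of unity, so the argument of Section~\ref{sec:number} does not improve Theorem~\ref{thm:generic}(3). Finally, it would be useful to have equations for the set of binding polynomials without a decoupled representation.

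\end{document}
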